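\documentclass[aps,twocolumn,prl]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Quantized Phase Lag and Chirality at Exceptional Points of Any Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two modes that merge at an exceptional point of a reciprocal resonator
form a chiral state with a phase difference of $\pi/2$. We extend this
law to $N$ merging modes. In a chain of $N$ resonators the phase lag
between the two ends is $(N-1)\pi/2$ plus a multiple of $2\pi/N$, and
each of these $N$ values belongs to $(N-1)!$ of the $N!$ exceptional
points. We prove that no other network, pair of sites or order of
coalescence locks a phase difference. A basis-independent chirality
exists precisely for even $N$. In the presence of arbitrarily many other
modes we find the sharp threshold below which it is conserved and, for
$N=2$, the largest possible deviation from $\pi/2$.
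\end{abstract}
\maketitle

An open resonator can be tuned so that several of its eigenmodes merge
into one. This happens at an exceptional point (EP) \cite{Kato}, whose
order is the number of merging modes. Reciprocal systems have complex
symmetric Hamiltonians, and for two modes this symmetry alone fixes the
merged state \cite{HH},
\begin{equation}
|\psi\rangle\propto|1\rangle\pm i|2\rangle\, .
\label{two}
\end{equation}
Dembowski {\it et al.} \cite{Dembo} measured the phase difference in a
microwave cavity, obtained $(90\pm3)^\circ$, and identified its sign as a
chirality. Later work showed how the phase shifts when reciprocity is
broken \cite{Dietz} and used the sign as a charge of the EPs of
two-channel scattering matrices \cite{Erb}. EPs of higher order have
since been realized \cite{Hodaei} and constructed explicitly in special
families of chains \cite{Graefe,Takata}. For three modes, phase
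differences of $2\pi/3$ were found in the \emph{neighborhood} of the EP,
whereas the merged state itself was reported to have no specific phase
structure \cite{Heiss,HW}. The present paper shows that it has one
whenever the resonators form a chain. At an EP of order $N$ in a chain of
$N$ resonators with positive couplings, the last resonator lags behind
the first by
\begin{equation}
\phi=\frac{(N-1)\pi}{2}+\frac{2\pi k}{N}\, ,\quad k=0,\dots,N-1\, ,
\label{main}
\end{equation}
whatever couplings, frequencies and widths produce the EP. No spatial or
parity-time symmetry is needed. We prove that this is the \emph{only}
case in which a network locks the phase between two sites. We then extend
the chirality to all networks of even $N$, and finally give optimal bounds
on the effect of the modes that a few-state model leaves out. All results
are analytical.

We consider $N\ge2$ resonators, or sites, with one mode each. The
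Hamiltonian $H=H^T$ has the complex energies of the sites on its diagonal
and their couplings off the diagonal. Amplitudes evolve as $e^{-iHt}$.
Put $K=H-E_{\rm EP}$ and $d_j=K_{jj}$. At an EP of order $N$ one has
$K^N=0$ and $K^{N-1}\ne0$. The latter matrix is symmetric and of rank
one, so that
\begin{equation}
K^{N-1}=\psi\psi^T ,\qquad \psi_j^2=\det(-K^{(j)})\, .
\label{psi}
\end{equation}
Here $\psi$ is the merged eigenvector, now fixed up to a sign, and
$K^{(j)}$ is $K$ without row and column $j$. The second relation holds
because the adjugate of $z-K$ is $\sum_{j=0}^{N-1}z^{N-1-j}K^j$. The same
expansion shows that $\psi\psi^T$ is the coefficient of the highest pole
of $(E-H)^{-1}$. Ratios of components of $\psi$ can therefore be read
from reflection and transmission amplitudes taken with calibrated
antennas.

Both the phase lag and the chirality follow from the determinant
$D(v)=\det[v,Kv,\dots,K^{N-1}v]$, where $v$ is any vector. Its square is
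the determinant of the matrix with entries $v^TK^{j+l}v$,
$0\le j,l\le N-1$. These vanish for $j+l\ge N$ and equal $(\psi^Tv)^2$
for $j+l=N-1$. Hence $D(v)^2=(-1)^{N(N-1)/2}(\psi^Tv)^{2N}$. Since $D(v)$
and $\psi^Tv$ are polynomials in $v$,
\begin{equation}
D(v)=\chi\, i^{N(N-1)/2}\,(\psi^Tv)^N ,\qquad \chi=\pm1\, ,
\label{chi}
\end{equation}
with a sign $\chi$ that does not depend on $v$.

In a chain the only couplings are $s_j=H_{j,j+1}\ne0$, $j=1,\dots,N-1$.
For the unit vector $v=e_1$ of the first site the matrix in $D(v)$ is
triangular, with diagonal $1,s_1,s_1s_2,\dots\,$. Thus
\begin{equation}
D(e_1)=\prod_js_j^{N-j},\quad
\psi_1\psi_N=(K^{N-1})_{N1}=\prod_js_j\, .
\label{chain}
\end{equation}
The ratio $r=\psi_N/\psi_1$ equals $\prod_js_j/\psi_1^2$, and
Eq.~(\ref{chi}) gives
\begin{equation}
r^N=(-1)^{N(N-1)/2}\prod_js_j^{2j-N} .
\label{ratio}
\end{equation}
All frequencies and widths have dropped out. The exponents add up to
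zero, so the product is positive if the couplings share a common phase,
e.g.\ if they are all positive or all of the same purely absorptive kind.
With $\phi=\arg r$ this proves Eq.~(\ref{main}). For $s_j=s_{N-j}$ the
product is $1$ even for arbitrary complex couplings, and the two ends
oscillate with equal amplitude.

Next we show that all $N$ phases occur, and equally often. Fix
$E_{\rm EP}$ and the couplings of any network, and regard
\begin{equation}
\det(z-K)=z^N
\label{tune}
\end{equation}
as $N$ equations for $d_1,\dots,d_N$. Their degrees are $1,\dots,N$.
Their leading terms are, up to signs, the elementary symmetric functions
of the $d_j$, which vanish together only at the origin. By B\'ezout's
theorem there are exactly $N!$ solutions, counted with multiplicity
\cite{Friedland}. They stay bounded for bounded couplings and depend
continuously on them. In a chain $K$ has rank at least $N-1$, so every
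solution is an EP of order $N$. A sufficiently negative
${\rm Im}\,E_{\rm EP}$ makes all of them passive.

Now replace $s_1$ by $s_1e^{i\tau}$ and let $\tau$ run from $0$ to $\pi$.
By Eq.~(\ref{ratio}) and continuity, each of the $N!$ values of $r$
acquires the factor $e^{i\pi(2-N)/N}=-e^{2\pi i/N}$. On the other hand,
$s_1\to-s_1$ leaves Eq.~(\ref{tune}) unchanged and only reverses the sign
of $\psi_1$, and hence of $r$. The list of values of $r$ is therefore
invariant under multiplication by $e^{2\pi i/N}$. \emph{Each $k$ in
Eq.~(\ref{main}) belongs to exactly $(N-1)!$ of the $N!$ EPs}, counted
with multiplicity.

For $N=2$ we recover Eq.~(\ref{two}). For $N=3$ take $s_1=1$,
$s_2=\rho^{3/2}$ with $\rho>0$, and any $\omega$ with $\omega^3=1$. The
six EPs are
\begin{equation}
d_1=\pm i\sqrt{1+\rho\omega}\, ,\quad d_3=-\rho\omega d_1\, ,
\label{trimer}
\end{equation}
with $d_2=-d_1-d_3$, as one verifies from the trace and from
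Eq.~(\ref{tune}) at $z=d_1$ and $z=d_3$. Equation (\ref{psi}) yields
\begin{equation}
\psi_1^2=-\rho\omega\, ,\quad \psi_2^2=\rho\omega(1+\rho\omega)\, ,\quad
\psi_3^2=-\rho^2\omega^2 ,
\label{trimerpsi}
\end{equation}
and $r=-\sqrt\rho/\omega$. The lag is $60^\circ$, $180^\circ$ or
$300^\circ$, each of them twice. The case $\rho=\omega=1$ is the
parity-time symmetric trimer of \cite{HW}. For $\omega\ne1$ the phase of
the \emph{middle} site varies continuously with $\rho$.

These results have two algebraic antecedents. Equation (\ref{ratio}) is
the confluent case of Schur's formula for the resultant of polynomials
obeying a three-term recursion \cite{Szego}. In our notation, that
formula equates the right-hand side of Eq.~(\ref{ratio}) with the product
of the end-to-end ratios of all $N$ eigenmodes, for arbitrary site
energies. The sum of the $N$ lags is thus insensitive to a mistuning of
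the EP. Further, Eq.~(\ref{tune}) for a chain defines the quantum
cohomology ring of the flag manifold \cite{GK}, and the equal count is a
counterpart of its cyclic symmetry \cite{Postnikov}. To our knowledge,
neither the consequence for the state at an EP nor the following converse
has been noted.

Take a connected network of $N$ sites, two different sites $a$ and $b$,
and an order $n$ with $2\le n\le N$. Let the couplings of the network run
through all positive values, and the site energies through all values
that produce an EP of order $n$ with $\psi_a\psi_b\ne0$. We call
$\arg(\psi_b/\psi_a)$ locked if it takes only finitely many values.
\emph{The phase is locked if and only if $n=N$, the network is a chain,
and $a$ and $b$ are its ends.}

It remains to prove necessity. An isolated solution of $n$ analytic
equations in $n$ unknowns survives small changes of the equations
\cite{GH}. We apply this to the coefficients of the polynomial whose
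roots are the $n$ eigenvalues near $E_{\rm EP}$, which are analytic in
the parameters \cite{Kato}. It follows that an EP of order $n$ on $n$
sites persists, after a slight retuning of these sites, when further
couplings and further sites with $d_j\ne0$ are added weakly. The
eigenvector remains unique and changes continuously. It therefore
suffices to find infinitely many phases on one spanning tree of the
network. Unless the network is itself the chain from $a$ to $b$, the tree
can be chosen different from such a chain: if it is one, insert an
omitted bond and delete another bond of the resulting loop.

We build this tree one site at a time. Let $K$ describe an EP of order
$\nu\ge2$ on $\nu$ sites, with all $\psi_j\ne0$. Attach a new site $*$ to
site $p$ with coupling $\epsilon$. For $\epsilon=0$ the matrix $K\oplus0$
solves Eq.~(\ref{tune}) for $\nu+1$ sites. For small $\epsilon>0$ there is
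hence a solution with a block $K'\to K$ on the old sites and an energy
$\delta\to0$ on the new one. It obeys
\begin{equation}
z^{\nu+1}=(z-\delta)\det(z-K')-\epsilon^2\det(z-K'^{(p)})\, .
\label{leaf}
\end{equation}
Setting $z=\delta$ gives $\delta^{\nu+1}=-\epsilon^2[\psi_p^2+o(1)]$.
Setting $z=0$ then gives $\det(-K')=\delta^\nu[1+o(1)]$. Since
$\epsilon^2=o(\delta)$, the principal minors in Eq.~(\ref{psi}) become
\begin{equation}
\psi_j'^{\,2}=-\delta\,[\psi_j^2+o(1)]\, ,\qquad
\psi_*'^{\,2}=\delta^\nu[1+o(1)]\, .
\end{equation}
They are nonzero, so we have an EP of order $\nu+1$ with no vanishing
component. Along a suitable sequence $\epsilon\to0$ the phases
$\alpha_j=\arg\psi_j^2$ turn into
\begin{equation}
\alpha_j'=\alpha_j+\frac{\alpha_p}{\nu+1}\, ,\qquad
\alpha_*'=\frac{\nu\,\alpha_p}{\nu+1}\, ,
\label{rule}
\end{equation}
up to integer multiples of $\pi/(\nu+1)$. Phases range over a compact
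set, so the rule also holds for limits of attainable phases and can be
iterated.

Let $n=N$, and let the tree differ from the path that joins $a$ and $b$.
Some site $p$ of this path then has a neighbor off the path. Let
$l_1\ge l_2$ be the numbers of path sites on the two sides of $p$, so that
$l_1\ge1$. Start from the trimer (\ref{trimer}) with
$\omega=e^{2\pi i/3}$. Its site 2 is $p$, its site 1 is the neighbor of
$p$ on the longer side, and its site 3 is the neighbor off the path. By
Eq.~(\ref{trimerpsi}), $\alpha_1$ is constant while $\alpha=\alpha_2$
sweeps the interval $(2\pi/3,4\pi/3)$. Under Eq.~(\ref{rule}) every phase
remains a fixed multiple of $\alpha$ plus an offset from a finite set
that is independent of $\alpha$.

We follow the coefficients of $\alpha$ at the two ends of the part of the
path built so far. Initially they are $(0,1)$, with $\nu=3$. An extension
at one end preserves their sum, and it preserves $\nu$ times the
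coefficient at that end. Adding the $l_2$ sites of the shorter side, and
then the $l_1-1$ missing sites of the longer side, gives
\begin{equation}
(0,1)\ \to\ \frac{(l_2,\,3)}{l_2+3}\ \to\
\frac{(l_2,\,l_1+2)}{l_1+l_2+2}\, .
\end{equation}
The two final coefficients differ because $l_1\ge l_2$. Each remaining
site of the tree shifts $\alpha_a$ and $\alpha_b$ by the same amount.
Thus $\alpha_b-\alpha_a=2\arg(\psi_b/\psi_a)$ has infinitely many limit
values, and the phase is not locked.

For $n<N$ take any spanning tree and remove leaves one by one until a
tree $S$ of $n$ sites is left. As soon as $a$ or $b$ is a leaf, remove
it, and never remove the other one. If $S$ contains both sites, neither
was a leaf before the last removal. Then $S$ is not the chain from $a$ to
$b$. It has infinitely many phases by the preceding argument, and these
persist under weak coupling to the other sites. Otherwise $S$ contains,
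say, $a$ but not $b$. Put $S$ at an EP with no vanishing component, grown
as above from a pair of sites. Give the other sites energies $d_j\ne0$
and the other bonds of the tree the strength $\epsilon$. If the path from
$a$ to $b$ leaves $S$ at $p$, the eigenvalue equation gives
$\psi_b=\psi_p\prod_j(-\epsilon/d_j)[1+o(1)]$, where $j$ runs over the
rest of the path. The phase can then be chosen at will through $d_b$.
This completes the proof.

What survives in an arbitrary network is the sign $\chi$ in
Eq.~(\ref{chi}). For odd $N$ it is removed by $\psi\to-\psi$. For even
$N$ it is determined by $K$, and we call it the chirality of the EP. A
real or complex orthogonal change of basis $O$ multiplies $D$, and hence
$\chi$, by $\det O$. So $\chi$ is the same in all equally oriented bases
and is reversed by a reflection. Being continuous, it cannot change along
a path of EPs of order $N$. For a chain with couplings of a common phase,
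Eqs.~(\ref{chi}) and (\ref{chain}) give
$e^{iN\phi/2}=\chi\,i^{N(N-1)/2}$, that is
\begin{equation}
\chi=(-1)^k .
\label{parity}
\end{equation}
One phase measurement between the ends thus reveals the chirality. For
$N=2$ it is the sign in Eq.~(\ref{two}).

There is no further invariant of this kind. Choose $v_0$ with
$\psi^Tv_0\ne0$ and put
$\mu(z)=\sum_{j=0}^{N-1}(v_0^TK^{N-1-j}v_0)z^j$. For any polynomial $f$,
the number $v_0^Tf(K)v_0$ is the coefficient of $z^{N-1}$ in
$f(z)\mu(z)$. Since $\mu(0)\ne0$, we can form $v=\mu(K)^{-1/2}v_0$, which
satisfies
\begin{equation}
v^TK^jv=\delta_{j,N-1}\, .
\label{normal}
\end{equation}
The bases $v,Kv,\dots,K^{N-1}v$ of any two EPs of order $N$ then have the
same scalar products, and the two matrices $K$ are related by an
orthogonal $O$. For odd $N$ we may choose $\det O=1$, replacing $O$ by
$-O$ if necessary. For even $N$, $\det O$ is the product of the two
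chiralities. As $SO(N,\mathbb C)$ is connected, all EPs of odd order $N$
can be deformed into one another, and those of even order exactly when
their $\chi$ agree. This number of components is known from the theory of
nilpotent orbits \cite{Sekiguchi}. Equations (\ref{chi}) and
(\ref{parity}) express the label through observable amplitudes.

The sign $\chi$ describes rotation, just as in Eq.~(\ref{two}). For
$N=2m$ let $L$ be the range of $K^m$, which is spanned by $\psi$ and its
first $m-1$ Jordan vectors. All $x,y\in L$ obey $x^Ty=0$. A basis of $L$
that is orthonormal in the Hermitian sense therefore has the form
\begin{equation}
f_j=(u_j+iw_j)/\sqrt2\, ,\qquad j=1,\dots,m\, ,
\end{equation}
where $u_1,w_1,\dots,u_m,w_m$ are real and orthonormal. These are $m$
copies of the state (\ref{two}), rotating in orthogonal planes. Such a
subspace defines an orientation \cite{Cartan}, and we find
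\begin{equation}
\chi=\det[u_1,w_1,\dots,u_m,w_m]\, .
\label{orient}
\end{equation}
Indeed, take $v$ from Eq.~(\ref{normal}) and arrange the columns of
$D(v)$ in pairs $K^{j-1}v,K^{N-j}v$, which is an even permutation. The
second members form a basis of $L$, and the first members are dual to
them with respect to $x^Ty$. The determinant is the same for every basis
of $L$ and every dual system, because dual vectors transform
contragrediently and are fixed up to elements of $L$. Using the pairs
$\bar f_j,f_j$ one obtains $D(v)=i^m\det[u_1,w_1,\dots]$. Now
$(\psi^Tv)^N=1$ and $i^{N(N-1)/2}=i^m$, so Eq.~(\ref{orient}) follows.

Both chiralities were expected to occur in a resonator \cite{Dembo}. For
EPs of full even order there is an exact balance: \emph{whenever all
$N!$ solutions of Eq.~(\ref{tune}) are EPs of order $N$, half of them
have $\chi=+1$}, counted with multiplicity. The excluded couplings, for
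which some solution has $K^{N-1}=0$, are the image of an algebraic set
under a proper polynomial map. They form an algebraic set that contains
no chain, so its complement in the space of all complex couplings is
dense and connected. On this complement the sum of the $\chi$ is
constant. For a chain it vanishes by Eq.~(\ref{parity}) and the equal
count of the $k$.

A real cavity has infinitely many modes, and by the converse above a
single further mode already unlocks the phase of Eq.~(\ref{two}). We now
bound this effect in terms of the fixed modes of the lossless cavity.
Write $H=A+V$. The real self-adjoint operator $A$ has $N$ levels in
$[-\Delta,\Delta]$ and the rest of its spectrum in $|E|\ge\Delta+g$. The
bounded complex symmetric operator $V$ contains absorption, detuning and
additional coupling. A uniform damping can be omitted from $V$, since it
does not affect eigenvectors. Let $P$ project onto the $N$ modes and
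$Q=1-P$. We assume $\|V\|<g/2$ and define $0\le\theta<\pi/4$ by
\begin{equation}
\sin2\theta=2\|V\|/g\, .
\label{theta}
\end{equation}

For $0\le\tau\le1$ the spectrum of $A+\tau V$ avoids the circle
$|z|=\Delta+g/2$. The circle thus encloses $N$ eigenvalues, whose
spectral subspace $\mathcal E$ varies continuously \cite{Kato}. Let
$\kappa$ be the maximum of $\|Qx\|/\|Px\|$ on $\mathcal E$, and suppose
that it is finite and attained at $x$. Since $Hx\in\mathcal E$, we have
$\|QHx\|\le\kappa\|PHx\|$. Insert $\|QAx\|\ge(\Delta+g)\kappa\|Px\|$ and
$\|PAx\|\le\Delta\|Px\|$. The Schwarz inequality then gives
\begin{align}
g\kappa\|Px\|&\le\|QVx\|+\kappa\|PVx\|\nonumber\\
&\le(1+\kappa^2)\,\|V\|\,\|Px\|\, .
\end{align}
Hence $2\kappa/(1+\kappa^2)\le\sin2\theta$, and the same holds with
$\tau V$ in place of $V$. As $\kappa$ starts from zero at $\tau=0$, it
cannot reach $1$, and $\kappa\le\tan\theta$. This is a non-Hermitian form
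of the $\sin2\theta$ estimate of Davis and Kahan \cite{DK}.

Consequently $\mathcal E$ consists of the vectors $y+Xy$, with $y$ in the
range of $P$, $Xy$ in that of $Q$, and $\|X\|\le\tan\theta<1$. The
binomial series defines $U=(1+X)(1+X^TX)^{-1/2}$, which maps the range of
$P$ onto $\mathcal E$ and obeys $U^TU=1$. So $h=U^THU$ is a complex
symmetric $N\times N$ matrix that represents $H$ on $\mathcal E$ exactly
and depends continuously on $V$. Applying Eq.~(\ref{chi}) to $h$, we
conclude that \emph{the chirality of an EP of even order $N$ is well
defined and conserved as long as $\|V\|<g/2$}.

This threshold is sharp. Take $A={\rm diag}(0,\dots,0,g)$ on $N+1$ modes
and
\begin{equation}
V=\tfrac g2\,{\rm diag}(1,\dots,1,-1)+\epsilon R(K\oplus1)R^T ,
\end{equation}
where $K$ describes an EP of order $N$ and $R$ is a real rotation of the
last two modes. Then $H=g/2+\epsilon R(K\oplus1)R^T$ stays at an EP for
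every rotation angle, with $\|V\|\le g/2+O(\epsilon)$. A rotation by
$\pi$ turns $K$ into its mirror image. Switching off the first term of
$V$ at both ends of this path gives two EPs of opposite chirality in the
region $\|V\|<g/2$.

For $N=2$ let $\psi_1,\psi_2$ be the amplitudes of the merged state in any
real orthonormal basis of the two modes, and $\phi=\arg(\psi_2/\psi_1)$.
At the EP $\psi^T\psi=0$, so that
\begin{equation}
|\psi_1^2+\psi_2^2|\le\|Q\psi\|^2\le I\tan^2\theta\, ,
\end{equation}
where $I=|\psi_1|^2+|\psi_2|^2$. Moreover,
$I^2-|\psi_1^2+\psi_2^2|^2=4|\psi_1\psi_2|^2\sin^2\phi\le I^2\sin^2\phi$.
Together these give
\begin{equation}
|\cos\phi|\le\tan^2\theta\, .
\label{bound}
\end{equation}
The deviation from $\pm\pi/2$ is of second order in $\|V\|/g$, however
many other modes there are. For $\|V\|=g/5$ it is about $2.5^\circ$ at
most.

The bound (\ref{bound}) is optimal for every $\theta$. Take
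$A={\rm diag}(0,0,g)$, $\cos\phi=\tan^2\theta$, and the unit vector with
$\psi_{1,2}=e^{\mp i\phi/2}\cos\theta/\sqrt2$ and $\psi_3=i\sin\theta$.
It has $\psi^T\psi=0$. With $E=g\sin^2\theta$, the vector
$\eta=(E-A)\psi$ has the norm $(g/2)\sin2\theta$. A symmetric $V$ of this
norm with $V\psi=\eta$ exists \cite{MMT}. Explicitly, choose a unitary
$W$ with first column $\psi$ and $W^T\eta=(\xi,\zeta,0)^T$, $\zeta\ge0$,
and set
\begin{equation}
V=\bar W\left[\begin{pmatrix}\xi&\zeta\\ \zeta&-\bar\xi\end{pmatrix}
\oplus0\right]W^\dagger .
\end{equation}
Then $H\psi=E\psi$ with $|E|<g/2$, and $\psi^T\psi=0$ forces $E$ to be a
double eigenvalue. Either this is an EP, or adding an arbitrarily small
multiple of $\psi\psi^T$ makes it one without changing $\psi$. Equality
in Eq.~(\ref{bound}) is thus approached arbitrarily closely.

In summary, the phase difference of $\pi/2$ at an EP is the first member
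of the sequence (\ref{main}). The phase between two sites of a network is
locked exactly when all modes of a chain merge and the sites are its
ends, and the $N$ allowed lags are equally frequent. Every EP of full
even order has a chirality, which in a chain is the parity of $k$. Other
modes cannot reverse it below the sharp threshold $\|V\|=g/2$, and
Eq.~(\ref{bound}) is the best possible limit on their effect on the phase
of two merging modes.

The chirality $\chi$ belongs to the EP itself. It should be distinguished
from the helix of \cite{Heiss}, whose handedness depends on the direction
in which an EP of third order is left. Our statements concern the mode
amplitudes of an effective Hamiltonian, so an experiment must still
relate them to the fields at the antennas. Such a test does not require a
perfect chain. By Eq.~(\ref{chi}), any EP of order $N$ with $\psi_1\ne0$
has $r^N=(-1)^{N(N-1)/2}[(K^{N-1})_{N1}]^N/D(e_1)^2$. This rational
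function of $K$ reduces to Eq.~(\ref{ratio}) for every chain, whatever
its diagonal. Stray couplings of size $\epsilon$ therefore shift the lag
at the retuned EP only by $O(\epsilon)$. Three cavities joined by two
equal slits offer the simplest case: the outer ones should oscillate with
equal amplitude and a lag of $60^\circ$, $180^\circ$ or $300^\circ$.

\end{document}
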